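\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\stm}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\prf}{\medskip\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{The optimal absolute age in reversible dissipative maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how sharply an absolute age can be assigned to the states of a time-reversible map, and how hard it is to prepare a state of large negative age. An age is a function that grows by exactly one with each iteration. For the dissipative generalized baker maps, and for every transitive reversible Anosov diffeomorphism without an invariant density, we give an explicit age for which the states of age below $-t$ fill a volume $O(e^{-\kappa t})$. Here $\kappa$ is the R\'enyi entropy production of order $1/2$. No age has asymptotically thinner tails, even by a constant factor. For the baker map we find the exact constant; the exponent is twice that of the known age, defined by the peak of the Jacobian. Preparing a distribution of mean age $-t$ costs the relative entropy $\kappa t-\ln t+O(1)$. We also construct an exact age on rational points and prove that its exponent is optimal. This last result includes the classical baker map.
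\end{abstract}

\maketitle

\section{Introduction}

Reversible dynamics admits a time-reversed copy of every evolution, yet only one of the two is seen in practice. One explanation is that the two initial states are not equally easy to prepare. This paper makes that explanation quantitative.

Our starting point is the work of Kumi\v{c}\'{a}k~\cite{Kum} on generalized baker maps $B_w$, a family containing the reversible model of Hoover and Posch~\cite{HP,HH}. To a rational point with denominators $q$ and $s$ he assigned the ``absolute age'' $\mathrm{sgn}(s-q)\log_w|s-q|$, which advances by roughly one per iteration. He argued that states of very negative age cannot be defined \emph{a priori}, but only by evolving a state and reversing it, and he suggested that this carries over to realistic systems. The argument rests on examples and does not quantify the difficulty of preparation.

Several other lines of work bear on the question. The Brussels school~\cite{MPC} represents age by an operator, not by a function of the state. Gurevich and Oseledets~\cite{GO} proved that a transitive Anosov diffeomorphism without an invariant density is completely dissipative, which amounts to the existence of a measurable age. Zhang~\cite{Zhang} constructed one explicitly from the last time at which the Jacobian peaks along the orbit. For the baker map this is the maximum likelihood estimate of a change point, whose error has been much studied~\cite{Hinkley,GS}. Jak\v{s}i\'c, Ogata, Pillet and Seiringer~\cite{JOPS} identified the Chernoff exponent for telling a state evolved to time $t$ from one evolved to time $-t$; see also~\cite{CJPS}. That exponent is our $\kappa$, and it limits the precision of any age. Estimators attaining such two-point exponents are known in statistics~\cite{PS,PZ}, but they are tuned to a prescribed error margin. An age is a single function that has to serve all margins at once.

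We find the best such function. Theorem~1 solves a variational problem for ages of an arbitrary reversible map. Theorem~2, the main result, shows that the solution at the critical parameter has tails of order $e^{-\kappa t}$ and cannot be improved by any constant factor. Theorem~3 gives the constant for the baker map, and Theorem~4 gives the cost of preparing sets of points and distribution functions. Theorem~5 treats rational points, the original setting of~\cite{Kum}. Theorem~6 extends Theorems~2 and~4 to Anosov systems. To our knowledge these optimality results are new.

\section{Definitions of reversibility and age}

Let $M$ be an invertible bimeasurable map of a probability space $(\Gamma,m)$, such that $M$ and $M^{-1}$ preserve null sets. We call $m$ the volume and write $\av{g}=\int g\,dm$. The Jacobians $J_k>0$, $k\in\mathbb Z$, are defined by the first of the relations
\begin{equation}
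\av{g}=\av{(g\circ M^k)J_k},\qquad J_{j+k}=J_j\,(J_k\circ M^j).
\label{jac}
\end{equation}
We assume throughout that $M$ is \emph{reversible}: there is a volume-preserving $T$ with $T^2=I$ and $TMT=M^{-1}$. Then $J_k\circ T=J_{-k}$. Outside Sec.~\ref{rat}, identities hold almost everywhere. The letter $K$ denotes positive constants that may change from line to line, and $f\asymp g$ means $K^{-1}g\le f\le Kg$.

An \emph{age} is a measurable real function with
\begin{equation}
\tau\circ M=\tau+1 .
\end{equation}
It is \emph{odd} if $\tau\circ T=-\tau$. The sets $\{k\le\tau<k+1\}$ are iterates of one another, so all have positive volume. States of very negative age therefore always exist, and we can only ask how rare they are. If $M$ preserves a probability measure equivalent to $m$, there is no age, since $\tau$ and $\tau+1$ would have the same law.

We shall use the overlaps and the tilted averages
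\begin{equation}
H_n=\av{J_n^{1/2}},\qquad \av{g}_n=\av{gJ_n^{1/2}}/H_n .
\end{equation}
From (\ref{jac}) and reversibility we obtain $H_{-n}=H_n\le1$ and the Evans--Searles symmetry~\cite{ES}, $\av{J_n^\theta}=\av{J_{-n}^{1-\theta}}=\av{J_n^{1-\theta}}$. In the same way, the involution $\Theta_n=TM^n$ preserves the tilted average:
\begin{equation}
\av{g\circ\Theta_n}_n=\av{(g\circ T)J_{-n}^{1/2}}/H_n=\av{g}_n .
\label{theta}
\end{equation}

\section{Generalized baker map}

For $w\ge2$, let $m$ be the area on $E=[0,1)\times(0,1]$, and put
\begin{equation}
B_w(x,y)=\begin{cases}
\bigl(\frac{wx}{w-1},\ \frac yw\bigr), & x<\frac{w-1}{w}\quad(\text{letter }L),\\[3pt]
\bigl(wx-w+1,\ \frac{(w-1)y+1}{w}\bigr), & x\ge\frac{w-1}{w}\quad(\text{letter }R).
\end{cases}
\end{equation}
With this convention on the boundaries, $B_w$ is a bijection of $E$, reversed at every point by $T(x,y)=(1-y,1-x)$.

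The letters of $\gamma,B_w\gamma,\dots$ depend only on $x$. They are independent, with probabilities $(w-1)/w$ for $L$ and $1/w$ for $R$. The Jacobian is $1/(w-1)$ for $L$ and $w-1$ for $R$. Thus $(J_k)_{k\ge0}$ is a multiplicative random walk, and $(J_{-k})_{k\ge0}$ is an independent copy of it that depends on $y$. Under $\av{\cdot}_n$ the letters remain independent, and the first $n$ become fair coins.

For $w>2$ the map has the following two properties, which are all that the main theorem needs.

\stm{Property A} \emph{There is a differentiable, strictly convex function $\psi$ on $[0,1]$ such that, for $\theta,\theta'\in[0,1]$ and $j,k\ge0$,
\begin{equation}
\av{J_k^\theta}\ge K^{-1}e^{k\psi(\theta)},\qquad
\av{J_j^\theta\,(J_k\circ M^j)^{\theta'}}\le Ke^{j\psi(\theta)+k\psi(\theta')},
\label{A}
\end{equation}
where $K$ may depend on $\theta$ and $\theta'$.}

\medskip
It follows that $\psi(0)=0$, $\psi(\theta)=\psi(1-\theta)$ and $\psi'(1/2)=0$. We put
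\begin{equation}
\kappa=-2\psi(1/2),\qquad \sigma=-\psi'(0),\qquad S_n=\kappa n+\ln J_n .
\end{equation}
Then $H_n\asymp e^{-\kappa|n|/2}$, and $0<\kappa<\sigma$ by strict convexity. The number $\sigma$ is the usual entropy production. The number $\kappa$ is the growth rate of $-2\ln H_n$, the R\'enyi divergence of order $1/2$ between $m$ and its $n$th image.

\stm{Property B} \emph{For all real $s$, $\ \sum_{n\ge0}m(s\le S_n<s+1)\le Ke^{-s/2}$.}

\medskip
For the baker map, independence gives (\ref{A}) with $K=1$ and
\begin{equation}
e^{\psi(\theta)}=\frac{(w-1)^{\theta}+(w-1)^{1-\theta}}{w},\qquad
\kappa=\ln\frac{w^2}{4(w-1)},\qquad \sigma=\frac{w-2}{w}\ln(w-1).
\end{equation}
Since $e^{S_n/2}$ is the density that makes the first $n$ letters fair, the sum in Property~B is at most $e^{-s/2}$ times the expected number of visits of $S_n$ to $[s,s+1)$ under fair coins. Under fair coins $S_n$ is a random walk with drift $\kappa>0$. The expectation is therefore bounded in $s$, by transience and the strong Markov property.

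\section{Age of states}

A good age should keep most of the volume near the present. We measure its spread by $\av{\cosh a\tau}$, $a>0$, and let $R(a)$ be the infimum of this quantity over all ages ($R=\infty$ if there is none). Define
\begin{equation}
Z_a=\sum_{k\in\mathbb Z}e^{ak}J_k\ \ge1,\qquad
\tau_a=\frac1{2a}\ln\frac{Z_{-a}}{Z_a}.
\label{tau}
\end{equation}
By (\ref{jac}) and reversibility, for all real $a$,
\begin{equation}
Z_a=e^{an}J_n\,(Z_a\circ M^n),\qquad Z_a\circ T=Z_{-a}.
\label{cov}
\end{equation}
Hence $\tau_a$ is an odd age whenever $Z_a$ is finite. In statistical language it is a Pitman-type estimator for an exponential loss~\cite{Pitman}.

\stm{Theorem 1} \emph{For every reversible map and every $a>0$,
\begin{equation}
\sup_n e^{an/2}H_n\le R(a)\le\sum_{n\in\mathbb Z}e^{an/2}H_n .
\label{sandwich}
\end{equation}
If $R(a)<\infty$, the infimum is attained by $\tau_a$ and by no other age.}

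\prf For any age $\tau$, the Cauchy--Schwarz inequality gives
\[
e^{an/2}H_n=\av{e^{-a\tau/2}\,(J_ne^{a\tau\circ M^n})^{1/2}}
\le\av{e^{-a\tau}}^{1/2}\av{e^{a\tau}}^{1/2}\le\av{\cosh a\tau}.
\]
The iterates of $W=\{0\le\tau<1\}$ partition $\Gamma$, so for $g\ge0$
\begin{equation}
\av{g}=\int_W\sum_k(g\circ M^k)J_k\,dm .
\label{unfold}
\end{equation}
In particular $\av{\cosh a\tau}=\frac12\int_W(e^{a\tau}Z_a+e^{-a\tau}Z_{-a})\,dm$. If this is finite, then $Z_{\pm a}$ are finite on $W$, and hence on $\Gamma$ by (\ref{cov}). Whenever they are finite, we put $G=(Z_aZ_{-a})^{1/2}$ and obtain
\[
\av{\cosh a\tau}=\int_WG\cosh\bigl(a(\tau-\tau_a)\bigr)\,dm\ \ge\ \int_WG\,dm=\av{G/Z_0}.
\]
The last equality is (\ref{unfold}) for the invariant function $G/Z_0$. Its right side does not depend on $\tau$. If it is finite, equality holds exactly when the invariant function $\tau-\tau_a$ vanishes.

Finally, suppose that the series in (\ref{sandwich}) converges. Then $Z_{\pm a}^{1/2}\le\sum_ke^{\pm ak/2}J_k^{1/2}$ are integrable, so $\tau_a$ is an age. Moreover $G\le\sum_{n,l}e^{an/2}(J_{l+n}J_l)^{1/2}$, and $\int_W\sum_l(J_{l+n}J_l)^{1/2}dm=H_n$ by (\ref{unfold}). This gives the upper bound. \eop

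Thus, with no hyperbolicity assumption, ages with finite $\av{\cosh a\tau}$ exist for $a$ below $-2\limsup_{n\to\infty}n^{-1}\ln H_n$ and do not exist above it. Under Property~A this threshold is $\kappa$. We take the threshold value itself to define the \emph{absolute age}:
\begin{equation}
\tau_*=\tau_\kappa=\frac1{2\kappa}\ln\frac{\sum_ke^{-\kappa k}J_k}{\sum_ke^{\kappa k}J_k}.
\end{equation}

\section{The problem of irreversibility}

\subsection{A single point}

\stm{Theorem 2} \emph{Assume Properties A and B. Then $\tau_*$ is an odd age, and the following hold.}

(i) \emph{$m(|\tau_*|>t)\le Ke^{-\kappa t}$ for all $t\ge0$, and $\limsup_{t\to\infty}e^{\kappa t}m(|\tau_*|>t)>0$.}

(ii) \emph{As $a\uparrow\kappa$, $R(a)\asymp1/(\kappa-a)$ and $\av{\cosh a\tau_*}/R(a)\to1$.}

(iii) \emph{Every age $\tau$ satisfies}
\begin{equation}
\limsup_{t\to\infty}\frac{m(|\tau|>t)}{m(|\tau_*|>t)}\ge1 .
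\end{equation}

\prf \emph{Step 1: the upper bound.} Put $V=\sum_{n\ge0}e^{S_n}$. By Property~B, for $u>0$,
\begin{equation}
m(V>u)\le\sum_{n\ge0}\av{\min(1,e^{S_n}/u)}
\le K\sum_{s\in\mathbb Z}e^{-s/2}\min(1,e^{s+1}/u)\le Ku^{-1/2}.
\label{V}
\end{equation}
The difference $Z_\kappa-V$ has the finite mean $\sum_{k\ge1}e^{-\kappa k}$. So $Z_\kappa$ is finite and $\tau_*$ is an odd age. Since $Z_{-\kappa}\ge1$, we get $m(\tau_*<-t)\le m(Z_\kappa>e^{2\kappa t})\le Ke^{-\kappa t}$. Oddness gives the other tail.

\emph{Step 2: bounds under the tilted averages.} Fix $0<b_1<\kappa<b_2<\sigma$. Choose $\theta\in(0,1/2)$ so small that
\[
\psi(\theta)<-\theta b_2,\qquad \beta:=\psi(\tfrac12+\theta)-\psi(\tfrac12)<\theta b_1 .
\]
For $k,n\ge0$, relations (\ref{jac}) give
\[
\av{J_{-k}^\theta J_n^{1/2}}=\av{J_k^{1-\theta}(J_n\circ M^k)^{1/2}},\qquad
J_k^\theta J_n^{1/2}=\begin{cases}
J_k^{1/2+\theta}(J_{n-k}\circ M^k)^{1/2},&k\le n,\\
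J_n^{1/2+\theta}(J_{k-n}\circ M^n)^{\theta},&k>n.
\end{cases}
\]
Applying (\ref{A}) and using $\psi(\theta)<0<\beta$, we find
\begin{equation}
\av{J_{-k}^\theta}_n\le Ke^{k\psi(\theta)},\qquad \av{J_k^\theta}_n\le Ke^{k\beta}.
\label{mom}
\end{equation}
Therefore $Y=\sum_{k\ge0}e^{-b_1k}J_k+\sum_{k\ge1}e^{b_2k}J_{-k}$ satisfies $\sup_{n\ge0}\av{Y^\theta}_n<\infty$. By (\ref{theta}) the same bound holds for $Y\circ\Theta_n$. For $a\le\kappa$ close to $\kappa$, comparison term by term shows that
\begin{equation}
1\le Z_{-a}\le Y,\qquad |Z_{-a}-Z_{-\kappa}|\le K(\kappa-a)Y .
\label{Y}
\end{equation}

\emph{Step 3: an expansion.} Write $P_b=Z_{-b}$ and $Q_{b,n}=Z_b\circ M^n=P_b\circ\Theta_n$. By (\ref{cov}), for $0<b\le\kappa$,
\[
\sum_{n\in\mathbb Z}Q_{b,n}^{-1}=1,\qquad e^{-2b\tau_b}=e^{bn}J_nQ_{b,n}/P_b .
\]
As $\tau_b$ is odd, it follows that
\begin{equation}
\av{\cosh a\tau_b}=\av{e^{-a\tau_b}}=\sum_{n\in\mathbb Z}e^{an/2}\av{J_n^{s}P_b^{-s}Q_{b,n}^{s-1}},\qquad s=\frac a{2b}.
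\label{expand}
\end{equation}
We use this with $b=a$ and with $b=\kappa$. The terms with $n<0$ contribute $O(1)$, because $P_b,Q_{b,n}\ge1$ and $\av{J_n^s}\le1$.

Put $\eta=(\kappa-a)/2\kappa$ and $p_n=e^{an/2}H_n\asymp e^{-\kappa\eta n}$, and let
\[
u_n=\av{(P_\kappa Q_{\kappa,n})^{-1/2}}_n .
\]
By Step~2, $u_n$ is bounded below by a positive constant. By (\ref{Y}) and the bounds on $Y$ and $Y\circ\Theta_n$, both
\[
\av{(P_aQ_{a,n})^{-1/2}}_n\quad\text{and}\quad\av{P_\kappa^{-1/2+\eta}Q_{\kappa,n}^{-1/2-\eta}}_n
\]
differ from $u_n$ by $o(1)$ as $a\uparrow\kappa$, uniformly in $n\ge0$. Here we used that the integrands lie in $[0,1]$. Theorem~1 and (\ref{expand}) with $b=a$ now give
\begin{equation}
R(a)=\sum_{n\ge0}p_nu_n+o(1/\eta)\asymp1/\eta .
\label{R}
\end{equation}
Taking $b=\kappa$ instead, we get
\begin{equation}
\av{\cosh a\tau_*}\le\sum_{n\ge0}p_nu_n+\sum_{n\ge0}p_n\av{\max(1,J_n^{-\eta})-1}_n+o(1/\eta).
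\label{upper}
\end{equation}

Fix $\theta_0\in(0,1/2)$ and put $\epsilon=[\psi(\frac12-\theta_0)-\psi(\frac12)]/\theta_0$. Since $\psi'(1/2)=0$, we can make $\epsilon$ arbitrarily small. For $\eta<\theta_0$, Jensen's inequality and (\ref{A}) give
\[
\av{\max(1,J_n^{-\eta})}_n\le\bigl(1+\av{J_n^{-\theta_0}}_n\bigr)^{\eta/\theta_0}\le e^{\eta(\epsilon n+K_0)},
\]
with $K_0$ depending on $\theta_0$. The second sum in (\ref{upper}) is then at most $K\eta^{-1}[(\kappa-\epsilon)^{-1}-\kappa^{-1}+o(1)]$, where $K$ does not depend on $\theta_0$. That sum is thus $o(1/\eta)$. Since $R(a)\le\av{\cosh a\tau_*}$, this proves (ii).

\emph{Step 4: the tails.} We have
\begin{equation}
\av{\cosh a\tau}=1+\int_0^\infty a\sinh(at)\,m(|\tau|>t)\,dt .
\label{tail}
\end{equation}
If $m(|\tau_*|>t)=o(e^{-\kappa t})$, then $\av{\cosh a\tau_*}=o(1/\eta)$, contrary to (ii). If (iii) failed, we would have $R(a)\le(1-\delta)\av{\cosh a\tau_*}+K$ for some $\delta>0$ and all $a<\kappa$, again contrary to (ii). \eop

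\subsection{The exact law for the baker map}

Let $w>2$. Denote by $c>0$ the mean of $Z_{-\kappa}^{-1/2}$ when $y$ is uniform and all the letters of $\gamma,B_w\gamma,\dots$ are independent fair coins.

\stm{Theorem 3} \emph{For every $w>2$, $R(a)\sim2c^2/(\kappa-a)$ as $a\uparrow\kappa$. If $\kappa/\ln(w-1)$ is irrational, in particular if $w$ is rational, then
\begin{equation}
m(\tau_*<-t)\sim\frac{2c^2}{\kappa}\,e^{-\kappa t}\qquad(t\to\infty).
\end{equation}
In that case every odd age has $\limsup e^{\kappa t}m(\tau<-t)\ge2c^2/\kappa$.}

\medskip
We use the Kesten--Goldie theorem~\cite{KG} in the following form. Let $A>0$ be bounded, with $\av{A^\alpha}=1$ for some $\alpha>0$ and $\ln A$ non-arithmetic. Let $V=1+AV'$, where $V'$ is independent of $A$ and distributed as $V$. Then $u^\alpha m(V>u)$ tends to a positive finite limit. (For related representations of that limit see~\cite{ESZ}.)

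\prf Put $P^{(N)}=\sum_{k<N}e^{-\kappa k}J_k$ for $N\ge1$, and
\[
\rho_N=Z_{-\kappa}-P^{(N)}\le e^{-(\kappa-b_1)N}Y .
\]
By monotone convergence, $\av{(P^{(N)})^{-1/2}}_N\to c$. For $n\ge2N$, the variables $P^{(N)}$ and $P^{(N)}\circ\Theta_n$ depend on disjoint sets of letters. Under $\av{\cdot}_n$ they are therefore independent, and by (\ref{theta}) they have the same law. Step~2 now gives $u_n\to c^2$. Since $p_n=e^{-(\kappa-a)n/2}$ exactly, the first claim follows from (\ref{R}).

If $w=i/j>2$ in lowest terms, a prime factor of $i-j$ divides the numerator of $w-1$ but not that of $e^\kappa=i^2/[4j(i-j)]$. Hence $\kappa/\ln(w-1)$ is irrational. Irrationality of this ratio means that $S_1=\kappa\pm\ln(w-1)$ is non-arithmetic. As $V=1+e^{S_1}V\circ B_w$ and $\av{e^{S_1/2}}=1$, we obtain $u^{1/2}m(V>u)\to C$ for some $C>0$.

With $u=e^{2\kappa t}$, the event $\tau_*<-t$ is $Z_\kappa>uZ_{-\kappa}$. Write $Z_\kappa=\Sigma_N+e^{S_N}V_N$, where $V_N=V\circ B_w^N$ and $\Sigma_N=\sum_{k<N}e^{\kappa k}J_k$ is integrable. The variable $X_N=e^{S_N}/P^{(N)}$ is bounded and independent of $V_N$. By (\ref{V}) and dominated convergence,
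\begin{equation}
u^{1/2}m(X_NV_N>u)\to C\av{X_N^{1/2}}=C\av{(P^{(N)})^{-1/2}}_N .
\label{breiman}
\end{equation}
For $0<\delta<1$ we have
\begin{align*}
\{\tau_*<-t\}&\subset\{X_NV_N>(1-\delta)u\}\cup\{\Sigma_N>\delta u\},\\
\{\tau_*<-t\}&\supset\{X_NV_N>(1+\delta)u\}\setminus\{V>u,\ \rho_N>\delta\},
\end{align*}
and $m(\Sigma_N>\delta u)=O(1/u)$.

It remains to bound the removed set. If $V>u$, then for each $k$ either $\sum_{0\le j<k}e^{S_j}>u/2$ or $e^{S_k}V_k>u/2$. The indicator of the first event is at most $(2/u)^{1/2}\sum_{0\le j<k}e^{S_j/2}$. Given the first $k$ letters, the second has probability at most $Ku^{-1/2}e^{S_k/2}$, by (\ref{V}). Therefore, by (\ref{mom}),
\[
u^{1/2}\av{J_k^\theta\,1_{V>u}}\le K\sum_{j=0}^k\av{J_k^\theta}_j\le K(k+1)e^{k\beta}.
\]
It follows that
\[
u^{1/2}m(V>u,\ \rho_N>\delta)\le K\delta^{-\theta}\sum_{k\ge N}(k+1)e^{k(\beta-\theta\kappa)},
\]
which tends to zero with growing $N$, uniformly in $u$. Letting $u\to\infty$, then $N\to\infty$, then $\delta\to0$, we conclude from (\ref{breiman}) that $e^{\kappa t}m(\tau_*<-t)\to Cc$.

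By (\ref{tail}), $\av{\cosh a\tau_*}\sim\kappa Cc/(\kappa-a)$. Comparison with the first claim and Theorem~2(ii) gives $Cc=2c^2/\kappa$. The last claim is Theorem~2(iii). \eop

Two comparisons show what has been gained.

The age of~\cite{Zhang} is minus the last time at which $J_k$ is maximal. It equals $-2j$ if $J_k\le1$ for all $k\le2j$, $J_{2j}=1$, and $J_k<1$ for $k>2j$. The conditions on $k<0$ and $k>2j$ have a fixed positive probability. The admissible words of length $2j$ are counted by the Catalan number, and each has probability $[(w-1)/w^2]^j$. So the age $-t=-2j$ occupies a volume of at least $K^{-1}t^{-3/2}e^{-\kappa t/2}$. The exponent of $\tau_*$ is twice as large.

The two-point testing bound reads $m(|\tau|\ge n/2)\ge\av{\min(1,J_n)}$. Its right side equals $H_n\av{e^{-|\ln J_n|/2}}_n$, which is $\asymp n^{-1/2}e^{-\kappa n/2}$ by Stirling's formula. Theorem~2 shows that no single age attains this bound: along a sequence of values of $n$, every age exceeds it by a factor of at least $K^{-1}n^{1/2}$.

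\subsection{Many points and distribution functions}

The age of a set of $N$ points is the mean of their ages, as in~\cite{Kum}. The age of a probability density $\phi$ is $\av{\phi\tau}$. For an odd age and $t>0$ put
\begin{equation}
I_\tau(t)=\sup_{a\ge0}\bigl[at-\ln\av{\cosh a\tau}\bigr].
\end{equation}
This function has two standard meanings~\cite{DZ}. By Cram\'er's theorem, $N$ independent random points have age $\le-t$ with probability $e^{-NI_\tau(t)+o(N)}$, and never more than $e^{-NI_\tau(t)}$. By Jensen's inequality, a density of age $\le-t$ has relative entropy $\av{\phi\ln\phi}\ge I_\tau(t)$. We call $I_\tau(t)$ the \emph{cost} of the age $-t$.

\stm{Theorem 4} \emph{Assume Properties A and B. As $t\to\infty$,
\begin{equation}
I_{\tau_*}(t)=\kappa t-\ln t+O(1),\qquad \sup_{\tau\ \mathrm{odd}}I_\tau(t)=I_{\tau_*}(t)+o(1).
\end{equation}
The cost $I_{\tau_*}(t)$ is attained by a density proportional to $e^{-a\tau_*}$. For the baker map, $I_{\tau_*}(t)=\kappa t-\ln(2c^2t)-1+o(1)$.}

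\prf By Theorem~2(ii) and monotonicity in $a$, every age has $\av{\cosh a\tau}=\infty$ for $a\ge\kappa$. Also $\ln\av{\cosh a\tau_*}=-\ln(\kappa-a)+O(1)$ on $[0,\kappa)$. The function $at+\ln(\kappa-a)$ has its maximum $\kappa t-\ln t-1$ at $a=\kappa-1/t$, which gives the first formula.

Next, $I_\tau(t)\le\sup_{a<\kappa}[at-\ln R(a)]$. For any fixed $a_0<\kappa$ the values $a\le a_0$ contribute at most $a_0t$, which is less than $I_{\tau_*}(t)$ for large $t$. Near $\kappa$ we have $\ln R(a)=\ln\av{\cosh a\tau_*}+o(1)$. This proves the second formula and, with Theorem~3, the last one.

Finally, the supremum defining $I_{\tau_*}(t)$ is attained at an interior point $a$. At that point the density $e^{-a\tau_*}/\av{e^{-a\tau_*}}$ has age $-t$ and relative entropy $I_{\tau_*}(t)$. \eop

We can now test the claim that past states are obtainable only \emph{a posteriori}. For the baker map, evolving the uniform density for $n$ steps and reversing it gives the density $J_n$. It has age $-n$ and relative entropy $\sigma n$.

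There is a cheaper recipe that needs no reversal. Toss $2n$ fair coins, take $x$ uniformly in the interval with these initial letters, and take $y$ uniformly. The density is $J_{2n}^{1/2}/H_{2n}$. The involution $\Theta_{2n}$ preserves this distribution and sends $\tau_*$ to $-\tau_*-2n$ and $\ln J_{2n}$ to $-\ln J_{2n}$. Hence the age is exactly $-n$, and the relative entropy is exactly $-\ln H_{2n}=\kappa n$. For $w=3$ the two costs per step are $\sigma=\frac13\ln2$ and $\kappa=\ln\frac98$.

So past states \emph{can} be specified in advance. The correct statement is that each step into the past costs $\kappa$ in relative entropy, and that to leading order no preparation costs less.

\section{Rational points and the classical baker map}
\label{rat}

The map $B_2$ preserves area, so it has no age defined almost everywhere. The rational points form a null set and escape this obstruction. Let $w\ge2$ be an integer. For $\gamma=(p/q,r/s)$ in lowest terms put $h(\gamma)=qs$. Let $F_Q$ be the set of points of $E$ with $q,s\le Q$. Both $h$ and $F_Q$ are invariant under $T$, and $\#F_Q\sim9Q^4/\pi^4$. The upper and lower \emph{densities} of a set are the upper and lower limits of its proportion in $F_Q$.

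The age proposed in~\cite{Kum} does not make the past rare. For every $t$, the points with $|s-q|\le w^t$ have density zero. By symmetry, the points with $\mathrm{sgn}(s-q)\log_w|s-q|<-t$ then have density $1/2$.

We keep the idea of~\cite{Kum} that the present is where the coordinates are simplest. For a nonperiodic rational point put
\[
h_k=h(B_w^k\gamma),\qquad h_*=\min_kh_k,\qquad \mathcal K=\{k:\ h_k\le h_*(1+\ln h_*)\}.
\]
The set $\mathcal K$ is nonempty, and it is finite because only finitely many points have bounded $h$. With $\Lambda=w^2/2$, define
\begin{equation}
\tau_{\mathbb Q}=\frac12\log_\Lambda\frac{\min_{k\in\mathcal K}\Lambda^{-k}h_k}{\min_{k\in\mathcal K}\Lambda^{k}h_k}.
\end{equation}
The map $B_w$ shifts the sequence $h_k$ and $T$ reflects it. So $\tau_{\mathbb Q}$ is an odd age at every nonperiodic rational point. Comparing forward and backward heights is familiar from the arithmetic of H\'enon maps~\cite{Sil}, and heights of piecewise affine maps were studied in~\cite{RV}.

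\stm{Theorem 5} \emph{Let $\omega$ be the number of primes dividing $w(w-1)$. Periodic points have density zero, and for $t\ge0$ the set $\{|\tau_{\mathbb Q}|>t\}$ has upper density at most
\begin{equation}
K(1+t)^{2\omega}\,(4/w^4)^{t}.
\end{equation}
For every age $\tau$ on the nonperiodic rational points, $\{|\tau|>t\}$ has lower density at least $K^{-1}(4/w^4)^t$.}

\prf \emph{Step 1: denominators.} Fix a word of $k$ letters, $i$ of which are $L$. Put $D=(w-1)^i$ and $D'=(w-1)^{k-i}$. The word occurs for $x$ in an interval $I_k$ of length $D/w^k$. It acts on the columns $(p,q)$ and $(r,s)$ by integer matrices
\[
A=\begin{pmatrix}w^k&*\\0&D\end{pmatrix},\qquad A'=\begin{pmatrix}D'&*\\0&w^k\end{pmatrix},
\]
which are products of one integer matrix per letter.

Let $d_k$ and $d'_k$ be the greatest common divisors of the entries of the two image columns. Then $d_k\mid\det A$ and $d_k\mid d_{k+1}$, and likewise for $d'_k$. Call an integer \emph{smooth} if all its prime factors divide $w(w-1)$; thus $d_k$ and $d'_k$ are smooth. The new denominators are $q_k=Dq/d_k$ and $s_k=w^ks/d'_k$. Hence
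\begin{equation}
\Lambda^kh_0/h_k=d_kd'_k\,\mu_k,\qquad \mu_k=2^{-k}/|I_k| .
\label{height}
\end{equation}
As a function of uniformly distributed $x$, $\mu_k$ is a positive martingale of mean one.

The entries of $A$ are coprime. By the Smith normal form, for $d\mid\det A$ the lattice $\{v:Av\equiv0\bmod d\}$ is $d\mathbb Z\times\mathbb Z$ in a suitable basis of $\mathbb Z^2$. It consists of $d$ cosets of $d\mathbb Z^2$. So the number of reduced fractions $p/q$ in an interval $I\subset[0,1]$, with $q\le Q$ and $A(p,q)\equiv0\bmod d$, is at most
\begin{equation}
|I|Q^2/(2d)+O(Q+d).
\label{count}
\end{equation}
For fixed $A$, $d$ and $I$, M\"obius inversion shows that this number is asymptotic to
\begin{equation}
\frac{3|I|Q^2}{\pi^2d}\prod_{\ell\mid d}\frac{\ell}{\ell+1},
\label{count2}
\end{equation}
where $\ell$ runs over primes. The same holds for $A'$.

\emph{Step 2: the window.} Put $N_0=\lceil\sqrt{\ln Q}\rceil$ and $N=2N_0$. Words of length at most $N$ number $Q^{o(1)}$, and their determinants are $Q^{o(1)}$. The error terms in (\ref{count}) will therefore affect only $Q^{3+o(1)}$ points in total. We claim that all but $o(Q^4)$ points of $F_Q$ are nonperiodic and satisfy $0\in\mathcal K\subset[-N,N]$.

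Fix a prime $\ell\mid w$. If $\ell\nmid s_{N_0}$, then $\ell^{N_0}\mid d'_{N_0}$. By (\ref{count}), summed over words, this happens for $o(Q^4)$ points. Once $\ell$ divides the denominator of $y$, either branch of the map raises its exponent. Using $T$ for negative times, we get $\ell^{|k|-N_0}\mid h_k$ for all $|k|\ge N_0$, apart from $o(Q^4)$ points. Such points are nonperiodic.

Write $h_0=gh'$, with $g$ smooth and $h'$ prime to $w(w-1)$. By Step~1, $h'$ is constant along the orbit. At most $Q^4/(dd')$ points have $d\mid q$ and $d'\mid s$, and $\sum1/(dd')$ converges over smooth pairs. So $g\le N_0$ apart from $o(Q^4)$ points. Also $h_0\ge Q$ apart from $O(Q^3)$ points.

For the remaining points and large $Q$ we have $h_*\ge h'\ge h_0/N_0\ge Q/N_0$. This gives $h_0\le N_0h_*\le h_*(1+\ln h_*)$, so $0\in\mathcal K$. For $|k|>N$,
\[
h_k\ge2^{N_0}h_0/N_0>h_0(1+2\ln Q)\ge h_*(1+\ln h_*),
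\]
which proves the claim.

\emph{Step 3: the upper bound.} Put $X=\Lambda^{2t}$. If $0\in\mathcal K\subset[-N,N]$ and $\tau_{\mathbb Q}<-t$, then $\Lambda^{|k|}h_0/h_k>X$ for some $|k|\le N$. By the symmetry $T$ it suffices to count the points for which this holds with $k\ge0$. For these, (\ref{height}) gives
\[
d_Nd'_N\max_{0\le k\le N}\mu_k>X .
\]
The maximum depends only on the word of length $N$. By Doob's inequality, the intervals $I_N$ on which it exceeds $\lambda$ have total length at most $\min(1,1/\lambda)$. Summing (\ref{count}) over words and over the values $d,d'$ of $d_N,d'_N$, we bound the number of points by
\[
\frac{Q^4}{4}\sum_{d,d'\ \mathrm{smooth}}\frac1{dd'}\min\Bigl(1,\frac{dd'}{X}\Bigr)+Q^{3+o(1)} .
\]
At most $K(1+j+\ln X)^{2\omega}$ smooth pairs have $dd'\le2^jX$. Summing over $j\ge0$ shows that the series is at most $K(1+\ln X)^{2\omega}/X$. Oddness gives the other tail.

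\emph{Step 4: the lower bound.} Fix a word of length $n$. If $D\mid d_n$ and $w^n\mid d'_n$, then $q_n\le q$ and $s_n\le s$. Thus $\gamma\in F_Q$ implies $B_w^n\gamma\in F_Q$. By (\ref{count2}) these points have density at least $K^{-1}(|I_n|/D)\,w^{-n}=K^{-1}w^{-2n}$, with $K$ depending only on $w$. The $2^n$ words together give $K^{-1}\Lambda^{-n}$.

For each such nonperiodic point, one of $\gamma$ and $B_w^n\gamma$ has $|\tau|\ge n/2$. No point of $F_Q$ is obtained more than twice in this way. Taking $n=\lfloor2t\rfloor+1$ completes the proof. \eop

For the classical baker map the optimal exponent is therefore $\ln4$.

\section{From the simple model to Anosov systems}

The chaotic hypothesis of Gallavotti and Cohen~\cite{GC} models thermostatted systems by reversible Anosov maps. Let $M$ be a transitive $C^2$ Anosov diffeomorphism of a compact connected manifold, reversed by a $C^2$ involution $T$. Let $m$ be a $T$-invariant probability measure with positive $C^1$ density. Averaging the normalized Riemannian volume with its image under $T$ gives one.

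If $J_n=1$ at every point of period $n$, for all $n$, then Liv\v{s}ic's theorem~\cite{KH} provides a positive invariant density, and there is no age. In every other case our results apply.

\stm{Theorem 6} \emph{Suppose that $J_n\neq1$ at some point of period $n$. Then Properties A and B hold, and hence so do Theorems 2 and 4. Here $\psi(\theta)$ is the topological pressure of $\theta\ln J_1-\ln U_1$, where $U_n$ is the Jacobian of $M^n$ along the unstable bundle.}

\medskip
Let $\mathcal B_n(\gamma,\epsilon)$ be the set of points whose orbits stay within $\epsilon$ of that of $\gamma$ at times $0,\dots,n-1$. We use the following standard facts~\cite{Bowen,KH,Ruelle}. They hold for every sufficiently small $\epsilon$, with constants independent of $n$ and $\gamma$.

(a) The functions $J_n$ and $U_n$ vary by a bounded factor on $\mathcal B_n(\gamma,\epsilon)$, and $m(\mathcal B_n(\gamma,\epsilon))\asymp1/U_n(\gamma)$.

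(b) For each $\theta$ there is an invariant probability measure $\nu_\theta$ with $\nu_\theta(\mathcal B_n(\gamma,\epsilon))\asymp J_n^\theta(\gamma)\,U_n^{-1}(\gamma)\,e^{-n\psi(\theta)}$.

(c) The function $\psi$ is analytic. It is strictly convex unless $\ln J_1$ is cohomologous to a constant.

\prf In the exceptional case of (c), the constant must be zero because $\av{J_n}=1$. The hypothesis excludes this, so $\psi$ is strictly convex.

Let $E_n$ be a maximal $(n,\epsilon)$-separated set. The balls $\mathcal B_n$ of radius $\epsilon$ around its points cover the manifold, and those of radius $\epsilon/2$ are disjoint. So (a) and (b) give
\[
\av{J_n^\theta}\asymp\sum_{\gamma\in E_n}J_n^\theta(\gamma)/U_n(\gamma)\asymp e^{n\psi(\theta)} .
\]
The sets $\mathcal B_j(\gamma,\epsilon)\cap M^{-j}\mathcal B_k(\gamma',\epsilon)$, with $\gamma\in E_j$ and $\gamma'\in E_k$, also cover the manifold. Each lies in the ball $\mathcal B_{j+k}$ of radius $2\epsilon$ around any of its points, so its volume is at most $K/[U_j(\gamma)U_k(\gamma')]$. Summing over $\gamma$ and $\gamma'$ gives the upper bound in (\ref{A}). This proves Property~A.

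Put $\nu=\nu_{1/2}$. By (a) and (b), $\nu(\mathcal B_n)\asymp e^{S_n/2}m(\mathcal B_n)$. Taking a maximal separated subset of $\{s\le S_n<s+1\}$, we obtain, for a constant $L$,
\begin{equation}
m(s\le S_n<s+1)\le Ke^{-s/2}\,\nu(|S_n-s|\le L).
\label{compare}
\end{equation}
It remains to bound $\sum_n\nu(|S_n-s|\le L)$ uniformly in $s$. We use a positive-definiteness argument familiar from stationary point processes~\cite{Daley}.

Let $\chi(z)=\max(0,2L-|z|)$, and let $\mathcal N(r)$ count the indices $0\le j<N$ with $S_j\in[r,r+2L]$. By the Cauchy--Schwarz inequality,
\[
\sum_{0\le j,k<N}\chi(S_k-S_j-s)=\int\mathcal N(r)\mathcal N(r+s)\,dr
\le\int\mathcal N(r)^2dr=\sum_{0\le j,k<N}\chi(S_k-S_j).
\]
For $k\ge j$ we have $S_k-S_j=S_{k-j}\circ M^j$. Integrate against the invariant measure $\nu$, divide by $N$, and let $N\to\infty$. This gives
\[
L\sum_{n\ge0}\nu(|S_n-s|\le L)\le\sum_{n\ge0}\int\chi(S_n-s)\,d\nu\le2\sum_{n\ge0}\int\chi(S_n)\,d\nu .
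\]
Comparing $\nu$ and $m$ on the balls around $E_n$ once more, we find
\[
\int\chi(S_n)\,d\nu\le K\int e^{-S_n/4}d\nu\le K\av{e^{S_n/4}}\le Ke^{n[\psi(1/4)-\psi(1/2)/2]} .
\]
The exponent is negative by strict convexity, so the last series converges. With (\ref{compare}), this proves Property~B. \eop

\section{Conclusions}

Dissipative baker maps and dissipative reversible Anosov maps carry an explicit absolute age. It advances exactly with the dynamics and changes sign under time reversal. The volume of its remote past decays with the exponent $\kappa$, and no age improves on its tails even by a constant factor. The impossibility proposed in~\cite{Kum} is thereby replaced by a sharp law: a distribution of age $-t$ costs $\kappa t-\ln t+O(1)$ in relative entropy. The rate $\kappa$ is strictly smaller than the entropy production $\sigma$.

The results have definite limits. The comparison of tails in Theorem~2 holds for arbitrarily large $t$, not necessarily for every $t$. The bounds for rational points agree only up to a power of $t$. Flows and nonuniformly hyperbolic systems are not covered by the sharp tail law. Finally, a system with a positive invariant probability density has no measurable age at all, so this explanation of irreversibility does not extend to typical points of isolated systems.

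\begin{thebibliography}{99}
\bibitem{Kum} J.~Kumi\v{c}\'{a}k, \emph{Irreversibility in a simple reversible model}, Phys. Rev. E \textbf{71}, 016115 (2005).
\bibitem{HP} W.~G. Hoover and H.~A. Posch, Chaos \textbf{8}, 366 (1998).
\bibitem{HH} W.~G. Hoover and C.~G. Hoover, \emph{A quarter century of baker-map exploration}, Comput. Methods Sci. Technol. \textbf{29}, 5 (2023).
\bibitem{MPC} B.~Misra, I.~Prigogine, and M.~Courbage, Physica A \textbf{98}, 1 (1979).
\bibitem{GO} B.~M. Gurevich and V.~I. Oseledets, Soviet Math. Dokl. \textbf{14}, 570 (1973).
\bibitem{Zhang} P.~Zhang, \emph{Fundamental domain of invariant sets and applications}, arXiv:1204.0409.
\bibitem{Hinkley} D.~V. Hinkley, Biometrika \textbf{57}, 1 (1970).
\bibitem{GS} Y.~Golubev and V.~Spokoiny, Electron. J. Stat. \textbf{3}, 712 (2009).
\bibitem{JOPS} V.~Jak\v{s}i\'c, Y.~Ogata, C.-A. Pillet, and R.~Seiringer, \emph{Quantum hypothesis testing and non-equilibrium statistical mechanics}, arXiv:1109.3804.
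\bibitem{CJPS} N.~Cuneo, V.~Jak\v{s}i\'c, C.-A. Pillet, and A.~Shirikyan, \emph{What is a fluctuation theorem?}, arXiv:2602.11768.
\bibitem{PS} A.~Puhalskii and V.~Spokoiny, Bernoulli \textbf{4}, 203 (1998).
\bibitem{PZ} B.~P.~G. van Parys and B.~Zwart, \emph{Optimal estimators for heavy-tailed mean estimation via convex analysis}, arXiv:2606.27899.
\bibitem{ES} D.~J. Evans and D.~J. Searles, Phys. Rev. E \textbf{50}, 1645 (1994).
\bibitem{Pitman} E.~J.~G. Pitman, Biometrika \textbf{30}, 391 (1939); A.~Zellner, J. Amer. Statist. Assoc. \textbf{81}, 446 (1986).
\bibitem{KG} H.~Kesten, Acta Math. \textbf{131}, 207 (1973); C.~M. Goldie, Ann. Appl. Probab. \textbf{1}, 126 (1991), Theorem~4.1.
\bibitem{ESZ} N.~Enriquez, C.~Sabot, and O.~Zindy, Probab. Theory Related Fields \textbf{144}, 581 (2009).
\bibitem{DZ} A.~Dembo and O.~Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed. (Springer, New York, 1998).
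\bibitem{Sil} J.~H. Silverman, Math. Z. \textbf{215}, 237 (1994); S.~Kawaguchi, Math. Ann. \textbf{335}, 285 (2006).
\bibitem{RV} J.~A.~G. Roberts and F.~Vivaldi, \emph{Growth of heights in piecewise-affine planar maps}, arXiv:1408.4264.
\bibitem{GC} G.~Gallavotti and E.~G.~D. Cohen, J. Stat. Phys. \textbf{80}, 931 (1995).
\bibitem{KH} A.~Katok and B.~Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems} (Cambridge University Press, 1995), Chaps.~19 and~20.
\bibitem{Bowen} R.~Bowen, \emph{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}, Lecture Notes in Math. \textbf{470} (Springer, Berlin, 1975), Chap.~4.
\bibitem{Ruelle} D.~Ruelle, \emph{Thermodynamic Formalism} (Addison-Wesley, Reading, 1978), Chaps.~5 and~7.
\bibitem{Daley} D.~J. Daley, J. Roy. Statist. Soc. B \textbf{33}, 406 (1971).
\end{thebibliography}

\end{document}
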